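# A short proof that bounded susceptibility gives a ground state in the spin boson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasler, Hinrichs and Siebert proved that the massless spin boson model has a ground state, at any coupling, if the magnetic susceptibilities of its massive approximations are bounded. We give an elementary proof. A single Cauchy–Schwarz inequality in imaginary time bounds the number of bosons and also confines them, up to a small error, to finitely many modes. The proof uses no ground state or spectral gap of the massive model, no eigenvalue perturbation theory, no regularity in the momentum variable, no positivity preserving semigroup and no path integral.

## 1. The theorem

Let $\mathfrak h=L^2(\mathbb R^d)$, let $\mathcal F$ be the bosonic Fock space over $\mathfrak h$, and let $\mathcal H=\mathbb C^2\otimes\mathcal F$. Inner products are antilinear in the first argument. Write $N=d\Gamma(1)$ for the number operator and $\varphi(f)=\overline{a(f)+a^*(f)}$ for the field operator. For a fixed form factor $f$, the spin boson Hamiltonian with dispersion relation $w$ is

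$$
H(w)=\sigma_z+d\Gamma(w)+\sigma_x\varphi(f),
$$

where $\sigma_x,\sigma_z$ are the Pauli matrices and tensor signs are omitted.

**Theorem 1.** *Let $\omega:\mathbb R^d\to[0,\infty)$ be measurable and positive almost everywhere, and let $f,\ \omega^{-1/2}f\in\mathfrak h$. Let $\omega_n\ge\omega$ be measurable functions that converge uniformly to $\omega$ and satisfy $m_n:=\inf\omega_n>0$. Suppose that each function*

$$
e_n(\mu)=\inf\sigma\big(H(\omega_n)+\mu\sigma_x\big)
$$

*is twice differentiable at $0$, and that*

$$
\chi:=\sup_n\big(-e_n''(0)\big)<\infty .
$$

*Then $E:=\inf\sigma(H(\omega))$ is an eigenvalue of $H(\omega)$.*

This contains the main theorem of Hasler, Hinrichs and Siebert [9, Theorem 2.8]. They make all the assumptions above, and also the following ones, which we do not use:

- the sequence $(\omega_n)$ is decreasing, and $\omega(k)\to\infty$ as $|k|\to\infty$;
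- $\omega$ and the $\omega_n$ are locally Hölder continuous;
- $\omega^{-1/2}f\in L^{2+\epsilon}$ for some $\epsilon>0$;
- two integral conditions hold for the translates of $f$ and $\omega$.

## 2. Previous proofs and what is new

For $f/\omega\in\mathfrak h$, existence at arbitrary coupling is classical; see Gérard [6]. In the infrared-critical case it was first proved at small coupling by Hasler and Herbst [8], and then by Bach, Ballesteros, Könenberg and Menrath [3]. The non-perturbative criterion $\chi<\infty$ is due to [9]. Verifying it is a separate problem, solved at small coupling in [10].

We know of three approaches to the criterion.

1. **The original proof [9].** It follows Griesemer, Lieb and Loss [7]. It imports the existence, uniqueness and isolation of the massive ground states, and obtains a resolvent bound from second-order perturbation theory. It then proves fractional Sobolev estimates in the boson momenta and applies Rellich's criterion.

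2. **Hinrichs's simplification [11].** Following Matte and Hiroshima–Matte, it replaces Rellich's criterion by the Fréchet–Kolmogorov theorem. It still needs the massive theory, perturbation theory and estimates on momentum translations.

3. **The path integral approach [4, 12].** Betz, Hinrichs, Kraft and Polzer [4] express the vacuum overlap of the ground state through a continuum Ising model, and also prove absence of ground states at large coupling. Hinrichs and Polzer [12, §5] generalize and partly strengthen the criteria of [9] and [4]. They use a Feynman–Kac formula, positivity of the semigroup, and a theorem that recovers an atom of a measure from quotients of its Laplace transform.

Our contribution is a proof that needs none of this machinery. It rests on two observations.

**The hypothesis is an operator inequality.** Let $K_n=H(\omega_n)-e_n(0)$. For a fixed constant $c$ and small $\mu$, the hypothesis gives $\pm\mu\sigma_x\le K_n+c\mu^2$. This applies to approximate eigenvectors, which the spectral theorem always provides. Hence the massive ground state problem never has to be solved.

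**The infrared bound and compactness are the same estimate.** Write the resolvent in the pull-through formula as a time integral. The integrand is then a tensor product, whose two factors are square integrable in time by the two assumptions $\omega^{-1/2}f\in\mathfrak h$ and $\chi<\infty$. For suitable approximate ground states $u_n$, Cauchy–Schwarz gives

$$
\limsup_{n\to\infty}\,\langle u_n,d\Gamma(Q)u_n\rangle\le c\int_0^\infty\|Qe^{-t\omega}f\|^2\,dt
\tag{$*$}
$$

for every orthogonal projection $Q$ on $\mathfrak h$. Taking $Q=1$ bounds the boson number. Taking $Q$ of large finite codimension gives compactness.

The other ingredients are standard, and we prove them where they are used. The pull-through formula goes back at least to Fröhlich [5]. Ground states are obtained as nonzero weak limits in [2, 6], and localization inequalities like (8) below appear in [6, 11]. The parity argument and the convergence of the energies are as in [9]. We claim no priority for dropping the regularity assumptions, since [12] already works with an abstract one-boson space.

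## 3. Fock space conventions

Besides basic operator theory [13], we use only the following textbook facts [1].

After discarding finitely many $n$, each $\omega_n-\omega$ is bounded. Let $\mathcal D\subset\mathcal H$ consist of the vectors in $D(d\Gamma(\omega))$ with only finitely many nonzero boson-number components. This space does not change if $\omega$ is replaced by $\omega_n$.

Let $w$ be $\omega$ or one of the $\omega_n$. Since $f,\ w^{-1/2}f\in\mathfrak h$, the operator $\varphi(f)$ is infinitesimally $d\Gamma(w)$-bounded. By the Kato–Rellich theorem, $H(w)$ is self-adjoint on $D(d\Gamma(w))$, is bounded below, and has $\mathcal D$ as a core.

For $g\in D(w)$ and $v\in\mathcal D$ we have $a^*(g)v\in\mathcal D$, and the canonical commutation relations give

$$
[H(w),a^*(g)]\,v=a^*(wg)v+\langle f,g\rangle\,\sigma_xv .
\tag{1}
$$

Define the pointwise annihilation map $A:D(N^{1/2})\to\mathfrak h\otimes\mathcal H$ by

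$$
(Au)^{(\ell)}(k;k_1,\dots,k_\ell)=\sqrt{\ell+1}\;u^{(\ell+1)}(k,k_1,\dots,k_\ell).
$$

Directly from the definition, $\|Au\|=\|N^{1/2}u\|$ and

$$
\langle g\otimes v,Au\rangle=\langle a^*(g)v,u\rangle,
\qquad
\|(Q\otimes1)Au\|^2=\langle u,d\Gamma(Q)u\rangle .
\tag{2}
$$

Here $g\in\mathfrak h$, $u,v\in D(N)$, and $Q$ is any orthogonal projection on $\mathfrak h$.

## 4. Proof of Theorem 1

Put $H=H(\omega)$, $E_n=e_n(0)$ and $K_n=H(\omega_n)-E_n\ge0$. Fix $c>0$ with $2c>\chi$.

### Step 1. The susceptibility bound

The unitary $\sigma_z(-1)^N$ commutes with $H(\omega_n)$ and anticommutes with $\sigma_x$. Hence $e_n$ is even, and

$$
e_n(\mu)=E_n+\tfrac12e_n''(0)\mu^2+o(\mu^2).
$$

For each $n$ we can therefore choose $\mu_n>0$ so small that

$$
s_n:=c\mu_n^2\le\min\{1/n,\ m_n/2\}
\qquad\text{and}\qquad
e_n(\pm\mu_n)\ge E_n-s_n .
\tag{3}
$$

Put $M_n=K_n+s_n$. The second condition says that $\pm\mu_n\sigma_x\le M_n$, that is,

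$$
\|M_n^{-1/2}\sigma_xM_n^{-1/2}\|\le1/\mu_n .
$$

So every unit vector $u\in D(K_n)$ with $\|K_nu\|\le s_n$ satisfies

$$
\int_0^\infty\|e^{-tM_n}\sigma_xu\|^2\,dt
=\tfrac12\|M_n^{-1/2}\sigma_xu\|^2
\le\frac{\langle u,M_nu\rangle}{2\mu_n^2}\le c .
\tag{4}
$$

### Step 2. Approximate ground states and the estimate $(*)$

Since $\omega_n\ge m_n>0$, we have $D(K_n)\subset D(N)$. By the closed graph theorem, $A\,\mathbf 1_{[0,1]}(K_n)$ is bounded.

Since $0\in\sigma(K_n)$, the range of $\mathbf 1_{[0,\varepsilon]}(K_n)$ contains a unit vector $u$ for every $\varepsilon\in(0,1]$. The vector $K_nu$ lies in the same range and has norm at most $\varepsilon$. Taking $\varepsilon$ small enough, depending on $n$, we obtain a unit vector $u_n$ with $u_n,K_nu_n\in D(K_n)$ and

$$
\|K_nu_n\|\le s_n,\qquad \|AK_nu_n\|\le m_n/n .
\tag{5}
$$

On $\mathfrak h\otimes\mathcal H$ consider the self-adjoint operator

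$$
L_n=\omega_n\otimes1+1\otimes K_n\ \ge\ m_n .
$$

The vectors $g\otimes v$ with $g\in D(\omega_n)$ and $v\in\mathcal D$ span a core for $L_n$. For such vectors, (1) and (2) give

$$
\begin{aligned}
\langle g\otimes v,AK_nu_n\rangle
&=\langle K_na^*(g)v,u_n\rangle\\
&=\langle L_n(g\otimes v),Au_n\rangle+\langle g\otimes v,f\otimes\sigma_xu_n\rangle .
\end{aligned}
$$

Hence $Au_n\in D(L_n)$, and we have the pull-through formula

$$
L_nAu_n=-f\otimes\sigma_xu_n+AK_nu_n .
$$

Now use $L_n^{-1}=\int_0^\infty e^{-tL_n}dt$ and $e^{-tL_n}=e^{-t(\omega_n-s_n)}\otimes e^{-tM_n}$. With $F_n(t)=e^{-t(\omega_n-s_n)}f$, this gives

$$
Au_n=-\int_0^\infty F_n(t)\otimes e^{-tM_n}\sigma_xu_n\,dt+L_n^{-1}AK_nu_n .
\tag{6}
$$

By (5), the last term has norm at most $1/n$. Apply $Q\otimes1$ to (6). Then (2), Cauchy–Schwarz in $t$, and (4) yield

$$
\langle u_n,d\Gamma(Q)u_n\rangle^{1/2}
\le\Big(c\int_0^\infty\|QF_n(t)\|^2\,dt\Big)^{1/2}+\frac1n .
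\tag{7}
$$

By (3), $\omega_n-s_n\ge\omega/2$ and $\omega_n-s_n\to\omega$. Thus $F_n$ converges pointwise to $e^{-t\omega}f$ and is dominated by $e^{-t\omega/2}|f|$. The norm of this majorant in $L^2(dt\,dk)$ is $\|\omega^{-1/2}f\|<\infty$. By dominated convergence, $F_n\to e^{-t\omega}f$ in $L^2(dt\,dk)$. Therefore (7) implies $(*)$.

### Step 3. A weak limit has norm one

Pass to a subsequence along which $u_n$ converges weakly to some $\psi\in\mathcal H$.

Let $P_j$ project onto the span of the first $j$ vectors of an orthonormal basis of $\mathfrak h$. Let $\Pi_j$ be the projection on $\mathcal H$ that acts on the $\ell$-boson sector as $1_{\mathbb C^2}\otimes P_j^{\otimes\ell}$ if $\ell<j$, and as $0$ if $\ell\ge j$. Then $\Pi_j$ has finite rank, and

$$
1-\Pi_j\le N/j+d\Gamma(1-P_j).
\tag{8}
$$

Indeed, for $\ell\ge j$ we have $N/j\ge1$. For $\ell<j$, use the inequality $1-p_1\cdots p_\ell\le\sum_i(1-p_i)$ for commuting projections.

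Because $\Pi_j$ has finite rank, $\Pi_ju_n\to\Pi_j\psi$ in norm. Applying (8), and then $(*)$ with $Q=1$ and with $Q=1-P_j$, we get

$$
1-\|\Pi_j\psi\|^2
\le c\int_0^\infty\Big(\frac1j\|e^{-t\omega}f\|^2+\|(1-P_j)e^{-t\omega}f\|^2\Big)\,dt .
$$

Since $\int_0^\infty\|e^{-t\omega}f\|^2dt=\frac12\|\omega^{-1/2}f\|^2<\infty$, the right side tends to $0$ as $j\to\infty$, by dominated convergence. Hence $\|\psi\|=1$.

### Step 4. The limit is a ground state

For every unit vector $v\in\mathcal D$,

$$
E_n\le\langle v,Hv\rangle+\|\omega_n-\omega\|_\infty\langle v,Nv\rangle .
$$

Since $\mathcal D$ is a core for $H$, it follows that $\limsup_nE_n\le E$.

Since $\omega\le\omega_n$, we have $u_n\in D(H)$ and, by (5),

$$
\|(H-E)^{1/2}u_n\|^2\le\langle u_n,H(\omega_n)u_n\rangle-E\le E_n+s_n-E .
$$

Thus $(H-E)^{1/2}u_n\to0$. The graph of $(H-E)^{1/2}$ is a closed subspace, hence weakly closed, so it contains $(\psi,0)$. Therefore $\psi\in D(H)$ and $H\psi=E\psi$. ∎

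## 5. Two by-products

Neither statement below is needed for Theorem 1. The first records the bound on the ground state that the proof gives when the constants are tracked.

**Proposition 2.** *Under the assumptions of Theorem 1, $H(\omega)$ has a normalized ground state $\psi\in D(N^{1/2})$ such that*

$$
\|d\Gamma(Q)^{1/2}\psi\|^2\le\frac\chi4\int_0^\infty\|Qe^{-t\omega}f\|^2\,dt
$$

*for every orthogonal projection $Q$ on $\mathfrak h$. In particular, $\|N^{1/2}\psi\|^2\le\frac\chi8\|\omega^{-1/2}f\|^2$.*

*Proof.* Each $e_n$ is an infimum of affine functions, hence concave, so $\chi\ge0$. In (3), replace $c$ by $c_n=\chi/2+1/n$. In (5), require $\|K_nu_n\|\le s_n/n$. The bound (4) for $u_n$ then becomes $c_n(1+1/n)/2$, which tends to $\chi/4$.

So $(*)$ holds with $\chi/4$ in place of $c$, and Steps 3 and 4 are unchanged. The estimate passes to $\psi$ by weak lower semicontinuity of closed nonnegative forms. ∎

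The algebra of the Pauli matrices was used only to show that $e_n$ is even. The proof therefore covers arbitrary finite-level systems, with no sign or commutativity condition on the couplings.

**Proposition 3.** *Let $\omega$ and $\omega_n$ be dispersion relations as in Theorem 1. Let $S,B_1,\dots,B_r$ be Hermitian $p\times p$ matrices, and let $f_i,\ \omega^{-1/2}f_i\in\mathfrak h$. On $\mathbb C^p\otimes\mathcal F$ put*

$$
H(w)=S+d\Gamma(w)+\sum_{i=1}^rB_i\varphi(f_i).
$$

*Suppose there is $c>0$ such that, for all $n$ and $i$,*

$$
H(\omega_n)+\mu B_i\ge\inf\sigma(H(\omega_n))-c\mu^2
$$

*for all real $\mu$ in a neighbourhood of $0$, which may depend on $n$. Then $H(\omega)$ has a ground state.*

*Proof.* In Step 1 choose one $\mu_n$ that works for all $i$. Then (4) holds with each $B_i$ in place of $\sigma_x$. The last term of (1) becomes $\sum_i\langle f_i,g\rangle B_iv$, so the integral in (6) becomes a sum of $r$ integrals of the same form. Estimating each as before gives

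$$
\limsup_{n\to\infty}\,\langle u_n,d\Gamma(Q)u_n\rangle\le rc\sum_{i=1}^r\int_0^\infty\|Qe^{-t\omega}f_i\|^2\,dt .
$$

Steps 3 and 4 apply with this bound in place of $(*)$ and with $\mathbb C^p$ in place of $\mathbb C^2$. ∎
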